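\documentclass[pra,amsmath,amssymb,twocolumn]{revtex4}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\Fs}{F_{\rm seq}}
\newcommand{\Fp}{F_{\rm par}}
\newcommand{\Fc}{F_{\rm cat}}
\newcommand{\Fb}{F_{\rm bare}}

\begin{document}

\title{Sequential and entangled metrology protocols under arbitrary noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence of dephasing maps acting on one probe can be traded for an entangled input. We show that, at the level of Fisher information, this trade is available for all noise. For any $n$ quantum channels of any finite dimension, a sequential protocol with arbitrary control and classical feedback has at most a universal constant times the Fisher information of a parallel protocol that uses cat states, local measurements and no ancillas. For repeated uses of one channel, sequential protocols have no asymptotic advantage over the best ancilla-free parallel protocol when its Fisher information grows linearly or quadratically. Sequences without controls have no asymptotic advantage for any channel. This proves the asymptotic form of an inequality conjectured by Demkowicz-Dobrza\'nski and Maccone. An explicit channel violates that inequality at $n=2$.
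\end{abstract}

\maketitle

Quantum metrology has two ways of beating shot noise, one that spends entanglement and one that spends time. The simplest instance is the estimation of $\theta$ from $n$ calls to the gate $e^{-i\theta\sigma_z/2}$. Independent qubits give a Fisher information $F=n$. A Greenberger-Horne-Zeilinger (GHZ) state of $n$ qubits, each sent through one gate, gives $F=n^2$. So does a single qubit that passes through all the gates in turn~\cite{bollinger,glm,higgins}. The attainable uncertainty is governed by $1/\sqrt F$~\cite{bc}, so without noise the two protocols are equally good.

Noise makes the comparison harder. Boixo and Heunen showed that the two protocols still have the same output when the gates are replaced by dephasing maps of any dimension~\cite{bh} (see also~\cite{maccone}). For such noise, whatever a sequence achieves can be achieved with entanglement. Their argument needs the maps to commute with the isometry that prepares the GHZ state, and it does not cover other noise or arbitrary control. Demkowicz-Dobrza\'nski and Maccone optimized over inputs and found entangled probes to be strictly better than sequences for dephasing, erasure and amplitude damping~\cite{ddm}. They conjectured a hierarchy for general uncorrelated noise, with two unproved links. The first says that, without ancillas, sequences never beat entangled probes. The second says that, with ancillas, adaptive protocols are asymptotically no better than parallel ones.

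The second link is now a theorem~\cite{zj,kgad}, and it has been extended to indefinite causal order~\cite{wei}. The parallel protocols in these results use noiseless ancillas, and they are shown to catch up only as $n\to\infty$ with the channel fixed. At small $n$ there is a gap~\cite{hierarchy}. Those results do not decide the first link, because ancillas can improve the asymptotic precision~\cite{ddm}. Work on ancilla-free sequences has produced upper bounds~\cite{zhou,santos} and sufficient conditions for the Heisenberg limit~\cite{liuyang}. To our knowledge the first link has remained open beyond particular noise models.

In this paper we settle it. We also prove a comparison that holds for every $n$, uniformly over all channels and dimensions, and that allows the sequence arbitrary control. The method is to follow the measured observable backwards through the sequence and to build entangled inputs from it.

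Let $\Lambda_{1,\theta},\dots,\Lambda_{n,\theta}$ be channels between finite-dimensional systems, with Stinespring isometries differentiable in $\theta$. We work at $\theta=0$. A dot denotes the derivative there, an omitted $\theta$ is zero, and $\Lambda^\dagger$ is the Heisenberg picture of $\Lambda$. The quantum Fisher information of a state is~\cite{bc}
\begin{align}\label{eq:qfi}
F=\sup\{(\Tr\dot\rho X)^2:\ X=X^\dagger,\ \Tr\rho X^2=1\}.
\end{align}
We compare three classes of protocols.

A \emph{sequential} protocol applies the channels in order to one probe. Between uses it may apply any $\theta$-independent operation to the probe and to a classical register of arbitrary finite size. This includes measurement, feedback and replacement of the probe. We write $\Fs$ for the supremum of the final Fisher information.

A \emph{parallel} protocol applies $\Lambda_{1,\theta}\otimes\dots\otimes\Lambda_{n,\theta}$ to a joint state of $n$ probes, with no ancilla. Its optimal value is $\Fp$.

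A \emph{cat} protocol is a parallel protocol of a simple kind. The probes are divided into independent blocks, and each block is prepared in a superposition of two product vectors. Each output is then measured separately, with a projective measurement fixed in advance. The supremum of the classical Fisher information of the outcomes is $\Fc$.

Our first result is that, \emph{for all $n$ and all channels,}
\begin{align}\label{eq:main}
\Fs\le C\,\Fc\le C\,\Fp,\qquad C=2.6\times10^4 .
\end{align}
The channels may all be different, and $C$ depends neither on their dimensions nor on the strength of the noise.

Now let all the channels equal $\Lambda_\theta$, with $\dot\Lambda\neq0$. Our second result is that the constant disappears at both the shot noise and the Heisenberg scaling. \emph{If $\Fp(n)=O(n)$, or if $\Fp(n)\ge cn^2$ for some $c>0$, then}
\begin{align}\label{eq:asym}
\limsup_{n\to\infty}\frac{\Fs(n)}{\Fp(n)}\le1 .
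\end{align}

The conjecture of Ref.~\cite{ddm} concerns \emph{bare} sequences. Here the channel has equal input and output spaces, and the $n$ uses are split into runs. Each run acts on a fresh probe, with nothing done between its uses. The optimal value satisfies $\Fb\le\Fs$, since each run can be measured optimally when it ends. The conjecture is $\Fb\le\Fp$. Our third result is that, \emph{for every channel, with no assumption on the growth of $\Fp$,}
\begin{align}\label{eq:bare}
\limsup_{n\to\infty}\frac{\Fb(n)}{\Fp(n)}\le1 .
\end{align}
The limit cannot be removed, as we will exhibit a channel with $\Fb(2)\ge\frac98\Fp(2)>0$.

We begin with Eq.~\eqref{eq:main}. Fix a sequential protocol and a final observable normalized as in Eq.~\eqref{eq:qfi}, and evolve that observable backwards. By the product rule, its signal $S$ (the derivative of its mean) is a sum of one term for each use. Write the state entering a use as a mixture of pure states $\psi$, and let $X$ be the observable at the output of that use. The corresponding term is an average of
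\begin{align}\label{eq:s}
s=\bra\psi\dot\Lambda^\dagger(X)\ket\psi .
\end{align}
During the same use, the second moment of the observable grows by the average of
\begin{align}\label{eq:nu}
\nu=\bra\psi\Lambda^\dagger(X^2)-\Lambda^\dagger(X)^2\ket\psi\ge0 .
\end{align}
The increments $\nu$ add up to at most one. We need to bound the total signal that can be obtained with this much noise.

Cat protocols have a similar pair of quantities. Define a \emph{flip} to be two unit input vectors $\psi_\pm$ together with a unitary $U$ on the output. Its amplitude is
\begin{align}\label{eq:z}
z_\theta=\bra{\psi_-}\Lambda_\theta^\dagger(U)\ket{\psi_+},\qquad |z_\theta|\le1 .
\end{align}
Superposing the product of the vectors $\psi_+$ with the product of the vectors $\psi_-$ gives an interference fringe whose amplitude is the product of the $z_\theta$. Thus $|\dot z|$ measures signal and $1-|z|$ measures lost visibility. Put a price $\gamma>0$ on the loss, and set
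\begin{align}\label{eq:g}
g(\gamma)=\max_{\rm flips}\,\big[\,|\dot z|-\gamma(1-|z|)\,\big]\ge0 .
\end{align}
Let $f$ be the value of $\Fc$ for the channel alone. Appendix~\ref{app:cat} shows that the values $g_t,f_t$ for the $n$ channels obey
\begin{align}\label{eq:price}
\sum_t g_t(\gamma)\le\frac\gamma4+\frac{8\pi^2\Fc}{\gamma},\qquad \sum_tf_t\le\Fc .
\end{align}

The main step is to construct flips from $\psi$ and $X$. With $A=\Lambda^\dagger(X)$ and a nonreal number $w$, we take
\begin{align}\label{eq:cayley}
\psi_+\propto(A-w)\psi,\quad \psi_-\propto(A-\bar w)\psi,\quad U=\frac{X-\bar w}{X-w}.
\end{align}
These states live on the probe alone, which is why no ancilla is needed. The loss of this flip is controlled by $\nu$. Its signal is proportional to $s$ plus a correction that is analytic in $w$ and vanishes at infinity. For bounded $X$, a contour integral over $w$ removes the correction.

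Large eigenvalues of $X$ need a separate treatment. With $\Lambda(\psi)$ the output state, define
\begin{align}\label{eq:LD}
L=\sqrt{1+\Tr\Lambda(\psi)X^2},\quad \Delta=L-\|(X+i)\Lambda(\psi)\|_1 .
\end{align}
The number $\Delta\ge0$ controls the error made in replacing $X$ by an observable of norm at most $3L$. The outcome, proved in Appendix~\ref{app:step}, is that every $\psi$, $X$ and $\gamma$ satisfy
\begin{align}\label{eq:step}
|s|\le L\Big(\frac{15}2\,g(\gamma)+\frac{2f}\gamma\Big)+\gamma\,(\nu+8\Delta).
\end{align}
Appendix~\ref{app:seq} shows that the mixtures can be chosen so that the terms $\Delta$ telescope. Writing $\E_t$ for the average at use $t$, we then have
\begin{align}\label{eq:budget}
\E_tL\le\sqrt2,\qquad\sum_t\E_t\nu\le1,\qquad\sum_t\E_t\Delta\le\tfrac12 .
\end{align}
Summing Eq.~\eqref{eq:step} with the help of Eqs.~\eqref{eq:price} and~\eqref{eq:budget} gives
\begin{align*}
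|S|&\le\Big(5+\frac{15\sqrt2}8\Big)\gamma+\sqrt2\,(60\pi^2+2)\frac{\Fc}\gamma\\
&\le7.7\,\gamma+841\,\Fc/\gamma .
\end{align*}
Optimizing over $\gamma$ yields $S^2\le4\cdot7.7\cdot841\,\Fc$, which proves Eq.~\eqref{eq:main}.

For identical channels the same quantities give leading coefficients. Let
\begin{align}\label{eq:GK}
G=\sup_{\psi,X}\frac{s^2}\nu,\qquad K=\max\{|\dot z|:\ |z|=1\},
\end{align}
where $0/0=0$ and $G$ may be infinite. Appendix~\ref{app:growth} proves
\begin{gather}
\frac{\Fs(n)}n\le G\le R:=\lim_{m\to\infty}\frac{\Fp(m)}m,\label{eq:lin}\\
\limsup_{m\to\infty}\frac{\Fs(m)}{m^2}\le K^2\le\frac{\Fc(n)}{n^2}\label{eq:quad}
\end{gather}
for every $n$. Together they imply Eq.~\eqref{eq:asym}. The first inequality in Eq.~\eqref{eq:lin} is a variational counterpart of the amortized bound of Santos and Nimmrichter~\cite{santos}. The new point is the second inequality, by which entangled probes always reach that bound without ancillas.

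Equations~\eqref{eq:lin} and~\eqref{eq:quad} also give Eq.~\eqref{eq:bare} when $R<\infty$ or $K>0$. In the remaining case $R=\infty$ and $K=0$. Appendix~\ref{app:bare} shows that $K=0$ forces $\Fb(n)=O(n)$, so the ratio in Eq.~\eqref{eq:bare} then tends to zero.

We now turn to examples. For a qubit phase gate whose coherences are damped by a factor $\eta$, the choice $\psi=\ket+$, $X=\sigma_y$ has $s=\eta$ and $\nu=1-\eta^2$. Equation~\eqref{eq:lin} gives $R\ge\eta^2/(1-\eta^2)$, which is the known optimal rate~\cite{kitagawa,escher}.

For the violation at two uses, let the probe be a qubit together with a three-level counter. With probability $p=2/3$ the channel applies $e^{-i\theta\sigma_z/2}$ to the qubit and adds one to the counter, modulo three. Otherwise it replaces the probe by $\ket+\ket0$. Start a bare sequence in $\ket+\ket0$. After two uses the counter reads $k=2,1,0$ with probabilities $p^2$, $p(1-p)$, $1-p$, and the qubit is in the state $e^{-ik\theta\sigma_z/2}\ket+$. Hence
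\[
\Fb(2)\ge4p^2+p(1-p)=2 .
\]
For parallel inputs we use the bound $F\le4\|\dot\Psi\|^2$, valid for any purification $\Psi_\theta$ of the output~\cite{fujiwara,escher}. Let the environment record the replacements and keep the discarded probes. When exactly one probe is discarded, apply $e^{+i\theta\sigma_z/2}$ to its qubit, which does not affect the output. If $\sigma_1,\sigma_2$ are the operators $\sigma_z$ of the two probes, every input has
\[
F\le p^2\avg{(\sigma_1+\sigma_2)^2}+2p(1-p)\avg{(\sigma_1-\sigma_2)^2}=\frac{16}9 .
\]
The ratio is therefore at least $9/8$.

No inequality like Eq.~\eqref{eq:main} holds in the opposite direction. Consider the channel that applies $e^{-i\theta\sigma_y/2}$, measures $\sigma_z$ and outputs the result, an instance of estimating a measurement~\cite{ji}. Only classical data survive each use, so the chain rule for Fisher information gives $\Fs(n)\le n$. The two eigenvectors of $\sigma_y$ and $U=\sigma_z$ form a flip with $|z|=|\dot z|=1$, and so $\Fc(n)\ge n^2$.

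Since the channels are arbitrary, the results also cover protocols with more resources. Applying Eq.~\eqref{eq:lin} to $\Lambda^{\otimes k}$ gives $\Fp(k)\le G(\Lambda^{\otimes k})\le kR$. It follows that
\[
R=\sup_k\frac{G(\Lambda^{\otimes k})}k ,
\]
and that sequences acting on $k$ entangled probes at a time never exceed the ancilla-free parallel rate. Applying Eq.~\eqref{eq:main} to $\Lambda_t\otimes{\rm id}_d$ covers adaptive protocols with a noiseless memory of dimension $d$. Each is matched, within the factor $C$, by a cat protocol in which every probe carries an ancilla of dimension $d$. Taking the supremum over $d$ complements the asymptotic equivalence of Ref.~\cite{kgad} with a bound that is uniform in $n$ and in the channel.

In summary, no noise makes entangled probes much worse than a sequence. Cat states lose at most a universal factor in Fisher information, and general entangled states asymptotically lose nothing against bare sequences. The comparison is local in $\theta$, and unlike the identity for dephasing maps it does not reproduce the output state. Two questions remain. We have only located the best constant in Eq.~\eqref{eq:main} between $9/8$ and $2.6\times10^4$. We also do not know whether Eq.~\eqref{eq:asym} holds for controlled sequences when $\Fp$ grows faster than linearly but slower than quadratically.

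\appendix

\section{Fisher information of cat states}
\label{app:cat}

We use two standard facts. Drawing the input at random and recording the choice averages the Fisher information, so it cannot beat the best fixed input. Passing to a function of the data cannot increase the Fisher information.

Take a set $T$ of probes with one flip for each, and put $z_{T,\theta}=\prod_{t\in T}z_{t,\theta}$. Define
\[
\Psi_\varphi=\frac1{\sqrt2}\Big(\bigotimes_{t\in T}\psi_{t,+}+e^{i\varphi}\bigotimes_{t\in T}\psi_{t,-}\Big).
\]
Draw $\varphi\in[0,2\pi)$ with density $\|\Psi_\varphi\|^2/2\pi$, which integrates to one, and prepare the normalized vector. Measure each $U_t$, with outcome $u_t$ on the unit circle, and set $e^{i\alpha}=e^{i\varphi}\prod_tu_t$. Then
\[
\E\,e^{ik\alpha}=\int\frac{d\varphi}{2\pi}\,e^{ik\varphi}\bra{\Psi_\varphi}\bigotimes_{t\in T}\Lambda^\dagger_{t,\theta}(U_t^k)\ket{\Psi_\varphi}.
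\]
This equals $z_{T,\theta}/2$ for $k=1$ and vanishes for $k\ge2$. Hence $\alpha$ has density
\begin{align}\label{eq:fringe}
\frac1{2\pi}\big[1+{\rm Re}\,(z_{T,\theta}\,e^{-i\alpha})\big].
\end{align}
The statistic $\cos(\alpha-\arg\dot z_T)$ has signal $|\dot z_T|/2$ and second moment $1/2$. The Fisher information $F_T$ of $\alpha$ therefore obeys
\begin{align}\label{eq:half}
F_T\ge\tfrac12|\dot z_T|^2 .
\end{align}
If $|z_T|=1$, then $\dot z_T/z_T$ is imaginary, because $|z_{T,\theta}|\le1$ on both sides of zero. In that case Eq.~\eqref{eq:fringe} gives
\begin{align}\label{eq:full}
F_T=|\dot z_T|^2\int\frac{d\alpha}{2\pi}\,\frac{\sin^2\alpha}{1+\cos\alpha}=|\dot z_T|^2 .
\end{align}

To prove Eq.~\eqref{eq:price}, choose a maximizing flip for each channel, and write $\ell_t=1-|z_t|$ and $\ell=\sum_t\ell_t$. Go through the channels in order, extending the current group as long as its total loss is at most $1/2$. A channel with $\ell_t>1/2$ forms a group by itself. Any two consecutive groups have total loss above $1/2$, so there are at most $1+4\ell$ groups.

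Consider a group of loss at most $1/2$. Any finite family of complex numbers $c_t$ has a subfamily $T$ with $|\sum_{t\in T}c_t|\ge\pi^{-1}\sum_t|c_t|$~\cite[Lemma 6.3]{rudin}. Apply this to $c_t=\dot z_t/z_t$ within the group. Since $|z_T|\ge1-\sum_{t\in T}\ell_t\ge1/2$ and $\dot z_T=z_T\sum_{t\in T}c_t$, Eq.~\eqref{eq:half} gives
\[
F_T\ge\frac1{8\pi^2}\Big(\sum_{t\in\rm group}|\dot z_t|\Big)^2 .
\]
For a group with a single channel the same bound follows directly from Eq.~\eqref{eq:half}. Unused probes receive arbitrary product inputs.

Fisher information adds over the groups. The Cauchy-Schwarz inequality then gives
\begin{align*}
\sum_t|\dot z_t|&\le\sqrt{8\pi^2\Fc\,(1+4\ell)}\\
&\le\frac\gamma4(1+4\ell)+\frac{8\pi^2\Fc}\gamma .
\end{align*}
Subtracting $\gamma\ell$ proves the first part of Eq.~\eqref{eq:price}. The second part follows by using blocks of size one.

\section{Bound on the signal of one use}
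\label{app:step}

Fix a channel with isometry $V_\theta$, a unit vector $\psi$ and a Hermitian $X$. Write $\avg{\cdot}$ for expectations in $\psi$, and let $A=\Lambda^\dagger(X)$, evaluated at $\theta=0$. Identities on the environment are omitted. The signal $s(X)$ is linear in $X$, and $\nu(X)=\|(XV-VA)\psi\|^2$ is a positive quadratic form. Measuring $X$ on $\Lambda_\theta(\psi)$ gives the first of the bounds
\begin{align}\label{eq:single}
s(X)^2\le f\,\Tr\Lambda(\psi)X^2,\qquad\nu(X)\le\Tr\Lambda(\psi)X^2 ,
\end{align}
and the second is immediate from Eq.~\eqref{eq:nu}.

We first compute the amplitude of the flip~\eqref{eq:cayley}. Let $X=\sum_xxE_x$ be the spectral decomposition, let $M_x=\Lambda_\theta^\dagger(E_x)$, and define
\begin{align*}
m_\theta(x)&=\avg{(x-A)M_x(x-A)}\ge0,\\
Q_\theta(w)&=\sum_x\frac{m_\theta(x)}{x-w}.
\end{align*}
Note that $\sum_xm_0(x)=\nu$. Write $w=r+iy$ with $y\ne0$. The vectors $(A-w)\psi$ and $(A-\bar w)\psi$ have the same squared norm $N=\avg{(A-r)^2}+y^2$. Substituting $A-w=(x-w)-(x-A)$ gives
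\begin{align*}
&\frac{x-\bar w}{x-w}\,(A-w)M_x(A-w)\\
&\quad=(A-r)M_x(A-r)+y^2M_x-iy\{M_x,x-A\}\\
&\qquad+\frac{2iy}{x-w}\,(x-A)M_x(x-A).
\end{align*}
Sum over $x$, using $\sum_xM_x=1$, and take the expectation. The result is the exact formula
\begin{align}\label{eq:identity}
z_\theta=1-\frac{2iy}N\Big[\avg{\Lambda_\theta^\dagger(X)-A}-Q_\theta(w)\Big].
\end{align}
Thus $1-|z|\le2|y||Q_0(w)|/N$ and $|\dot z|=2|y||s-\dot Q(w)|/N$. By the definition of $g=g(\gamma)$,
\begin{align}\label{eq:key}
2|y|\,|s-\dot Q(w)|\le Ng+2\gamma|y|\,|Q_0(w)| .
\end{align}

Next suppose that $\|X\|\le b$, with $b>0$. The function $[s-\dot Q(w)](1-4b^2/w^2)$ is holomorphic for $|w|>b$ and equals $s$ at infinity. Its mean over the circle $|w|=2b$ is therefore $s$. On this circle $|1-4b^2/w^2|=|y|/b$ and $|Q_0(w)|\le\nu/b$. The mean of $N$ is $\avg{A^2}+4b^2\le5b^2$, and the mean of $|y|$ is $4b/\pi$. Averaging Eq.~\eqref{eq:key} gives
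\begin{align}\label{eq:bounded}
|s(X)|\le\frac52\,b\,g+\frac{4\gamma}{\pi b}\,\nu(X).
\end{align}

For general $X$, put $\omega=\Lambda(\psi)$. We claim that there is a Hermitian $Y$ with
\begin{align}\label{eq:trunc}
\|Y\|\le3L,\qquad\Tr\omega(X-Y)^2\le8L\Delta .
\end{align}
By the polar decomposition there is a unitary $W$ with $\Tr W^\dagger(X+i)\omega=L-\Delta$. The operator $D=X+i-LW$ then satisfies
\[
\Tr\omega D^\dagger D=2L^2-2L(L-\Delta)=2L\Delta ,
\]
which also shows that $\Delta\ge0$. Let $\Pi$ be the spectral projector of $D^\dagger D$ for the interval $[0,L^2]$, and let $\Pi'=1-\Pi$. Every vector $\xi$ obeys
\[
\|X\xi\|\le\|(X+i)\xi\|\le\|D\xi\|+L\|\xi\| .
\]
On the range of $\Pi$ the right side is at most $2L\|\xi\|$. On the range of $\Pi'$ it is at most $2\|D\xi\|$. Define
\[
Y=X-\Pi'X\Pi'=X\Pi+\Pi X\Pi' .
\]
Since $\|\Pi X\|=\|X\Pi\|\le2L$, we have $\|Y\|\le2\sqrt2L$. Moreover,
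\[
(X-Y)^2\le\Pi'X^2\Pi'\le4\,\Pi'D^\dagger D\,\Pi'\le4D^\dagger D .
\]
This proves Eq.~\eqref{eq:trunc}.

Finally, Eqs.~\eqref{eq:single} and~\eqref{eq:trunc} give
\[
\nu(Y)\le2\nu(X)+2\nu(X-Y)\le2\nu(X)+16L\Delta .
\]
Apply Eq.~\eqref{eq:bounded} to $Y$ with $b=3L$. Using $L\ge1$, $8/(3\pi)<1$ and $64/(3\pi)<7$, we get
\[
|s(Y)|\le\tfrac{15}2Lg+\gamma\,\nu(X)+7\gamma\Delta .
\]
The remainder is bounded with Eq.~\eqref{eq:single}:
\[
|s(X-Y)|\le\sqrt{8fL\Delta}\le2fL/\gamma+\gamma\Delta .
\]
The sum of the last two inequalities is Eq.~\eqref{eq:step}.

\section{Telescoping along a sequential protocol}
\label{app:seq}

We need one decomposition, which comes from the optimal measurement of Fuchs and Caves~\cite{fuchs}. For $\rho\ge0$ and an invertible operator $T$, there are vectors $v_k$ with
\begin{align}\label{eq:roof}
\rho=\sum_k\ket{v_k}\bra{v_k},\qquad\sum_k\|v_k\|\,\|Tv_k\|=\|T\rho\|_1 .
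\end{align}
To see this, define the positive operator
\[
M=\rho^{-1/2}(\rho\,T^\dagger T\rho)^{1/2}\rho^{-1/2}
\]
on the support of $\rho$. It satisfies $M\rho M=\sqrt\rho\,T^\dagger T\sqrt\rho$. If $e_k$ is an orthonormal eigenbasis of $M$ with eigenvalues $\mu_k$, then $v_k=\sqrt\rho\,e_k$ has $\|Tv_k\|=\mu_k\|v_k\|$. The sum in Eq.~\eqref{eq:roof} is thus $\Tr M\rho=\|T\rho\|_1$.

Write the protocol as a list of channels $\cE_1,\dots,\cE_J$ on the probe and the register. Each is a use or a control, and each dephases the register at its input and output. The states are $\rho_j=\cE_j(\rho_{j-1})$. Dephasing the register in the final observable preserves its signal and does not increase its second moment. We may therefore take $X_J$ block diagonal, with $\Tr\rho_JX_J^2=1$. All the observables $X_{j-1}=\cE_j^\dagger(X_j)$ are then block diagonal too.

The product rule gives
\[
S=\Tr\dot\rho_JX_J=\sum_{j\ \rm a\ use}\Tr X_j\,\dot\cE_j(\rho_{j-1}).
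\]
Put $a_j=\Tr\rho_jX_j^2$. The Schwarz inequality $\cE^\dagger(X^2)\ge\cE^\dagger(X)^2$ shows that $a_0\le\dots\le a_J=1$.

At step $j$, apply Eq.~\eqref{eq:roof} to each block of $\rho_{j-1}$, with $T$ the corresponding block of $X_{j-1}+i$. This writes $\rho_{j-1}$ as a mixture of pure states $\psi$, each with a definite register value, such that
\[
\E\sqrt{1+\avg{X_{j-1}^2}}=\Phi_{j-1},\qquad\Phi_j:=\|(X_j+i)\rho_j\|_1 .
\]
Define $\nu$, $L$ and $\Delta$ by Eqs.~\eqref{eq:nu} and~\eqref{eq:LD} for $\cE_j$, $\psi$ and $X_j$. When step $j$ is a use, these are the quantities for $\Lambda_t$ acting on the probe alone, with the block of $X_j$ selected by the register.

We have $\E\nu=a_j-a_{j-1}$ and $\E L^2=1+a_j\le2$. This gives the first two parts of Eq.~\eqref{eq:budget}. For the third, note that
\[
L=\sqrt{1+\avg{X_{j-1}^2}+\nu}\le\sqrt{1+\avg{X_{j-1}^2}}+\nu/2 .
\]
The triangle inequality for the trace norm now gives
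\[
\Phi_j\le\E(L-\Delta)\le\Phi_{j-1}+\tfrac12(a_j-a_{j-1})-\E\Delta .
\]
At the two ends, $\Phi_0\le\sqrt{1+a_0}\le1+a_0/2$ and $\Phi_J\ge|\Tr(X_J+i)\rho_J|\ge1$. Summing over $j$ shows that the averages $\E\Delta$ add up to at most $1/2$. They are nonnegative, so the control steps can be dropped from the sum.

\section{Linear and quadratic growth}
\label{app:growth}

If $G$ is finite, then $|s|\le\sqrt{G\nu}$. Equation~\eqref{eq:budget} and the Cauchy-Schwarz inequality give $|S|\le\sqrt{nG}$, which is the first part of Eq.~\eqref{eq:lin}. The limit $R$ exists in $(0,\infty]$, because $\Fp$ is superadditive and $\dot\Lambda\ne0$.

To show $G\le R$, fix $\psi$ and $X$. We squeeze the collective version of $A=\Lambda^\dagger(X)$ by a weak measurement, in the manner of nondemolition spin squeezing~\cite{kuzmich}. Let $\mathbf A$ and $\mathbf X$ be the sums of $A$ and $X$ over $n$ probes. Let $\chi\ge0$ be such that $\chi^2$ is the centered Gaussian density of variance $b^2$, and set
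\[
\Psi_r=\chi(\mathbf A-r)\,\psi^{\otimes n},\qquad r\in\mathbb R .
\]
Draw $r$ with density $\|\Psi_r\|^2$, prepare the normalized vector, and measure $\mathbf X-r$ at the output.

Averaged over $r$, the state of one probe is $\ket\psi\bra\psi$ with the matrix elements between eigenvalues $a,a'$ of $A$ multiplied by $e^{-(a-a')^2/8b^2}$. Let $s_b$ and $\nu_b$ be the expectations~\eqref{eq:s} and~\eqref{eq:nu} in this state. The signal of $\mathbf X-r$ is $ns_b$. For its second moment we use
\begin{align*}
&(\Lambda^\dagger)^{\otimes n}\big((\mathbf X-r)^2\big)\\
&\qquad=(\mathbf A-r)^2+\sum_t\big[\Lambda^\dagger(X^2)-A^2\big]_t .
\end{align*}
The first term averages to $b^2$, since $\int u^2\chi(u)^2du=b^2$. The sum averages to $n\nu_b$. Hence
\[
\frac{\Fp(n)}n\ge\frac{s_b^2}{\nu_b+b^2/n}.
\]
Choose $b^2=\sqrt n$ and let $n\to\infty$. Then $s_b\to s$ and $\nu_b\to\nu$, so $R\ge s^2/\nu$. This includes the case $\nu=0$, $s\ne0$, and completes the proof of Eq.~\eqref{eq:lin}.

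The second inequality in Eq.~\eqref{eq:quad} is Eq.~\eqref{eq:full} for $n$ copies of a flip attaining $K$. For the first, fix $\lambda>0$ and use Eq.~\eqref{eq:key} with $w=iy$, where $y=\sqrt{\avg{A^2}+\lambda^2}$. Then $N\le2y^2$ and $|Q_0(w)|\le\nu/\lambda$.

To bound $\dot Q$, write
\[
Q_\theta(w)=\bra{\xi_\theta}(X-w)^{-1}\ket{\xi_\theta},\quad\xi_\theta=(XV_\theta-V_\theta A)\psi .
\]
Here $\|\xi_0\|^2=\nu$. Since $\|X(X\pm iy)^{-1}\|\le1$ and $\|A\psi\|\le y$, we have $\|(X\pm iy)^{-1}\dot\xi\|\le2\|\dot V\|$. Therefore $|\dot Q(w)|\le4\|\dot V\|\sqrt\nu$, and
\[
|s|\le y\,g(\gamma)+\gamma\nu/\lambda+4\|\dot V\|\sqrt\nu .
\]
Along a protocol $\E_t\avg{A^2}\le1$, so summing gives
\[
\sqrt{\Fs(n)}\le n\sqrt{1+\lambda^2}\,g(\gamma)+\gamma/\lambda+4\|\dot V\|\sqrt n .
\]
Divide by $n$, and let first $n\to\infty$ and then $\lambda\to0$.

It remains to check that $g(\gamma)\to K$ as $\gamma\to\infty$. The function $g$ is nonincreasing and at least $K$. Its maximizers satisfy $1-|z|\le\max|\dot z|/\gamma$, because $g\ge0$. Flips form a compact set, so the maximizers have a limit point. It has $|z|=1$ and $|\dot z|\ge\lim g$, as required.

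\section{Sequences without controls}
\label{app:bare}

We show that a bare run of length $n$ satisfies
\begin{align}\label{eq:run}
|S|\le Kn+O(\sqrt n),
\end{align}
with a constant that depends only on $\Lambda_\theta$. Fisher information adds over runs, so $K=0$ then implies $\Fb(n)=O(n)$.

The proof uses the peripheral spectrum of $\Lambda$, whose relevance to bare sequences was pointed out in Ref.~\cite{liuyang}. We quote the following structure theorem~\cite{wolf}. Let $\cP$ be the spectral projection of $\Lambda$ for the eigenvalues of modulus one. It is a channel, and $\|\Lambda^t(1-\cP)\|=O(q^t)$ for some $0<q<1$. There are a decomposition
\[
\cH=\cH_0\oplus\bigoplus_k\cH_k\otimes\cH_k'
\]
and full-rank states $\tau_k$ on $\cH_k'$ such that the range of $\cP$ consists of the operators $0\oplus\bigoplus_kx_k\otimes\tau_k$. On this range $\Lambda$ permutes the $x_k$ and conjugates them by unitaries.

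Put $H=iV^\dagger\dot V$, which is Hermitian, and define $h_k$ by $\Tr h_kx=\Tr H(x\otimes\tau_k)$. We first claim that the spectrum of each $h_k$ has width at most $K$. Let $e_\pm$ be unit eigenvectors for its extreme eigenvalues. Then
\[
\Lambda(\ket{e_+}\bra{e_-}\otimes\tau_k)=\ket{e'_+}\bra{e'_-}\otimes\tau_{k'}
\]
for some block $k'$ and unit vectors $e'_\pm$. Choose a unitary $U$ that acts only on the first factor of that block and sends $e'_+$ to $e'_-$. Take $\psi_\pm=e_\pm\otimes v$, where $v$ is drawn from the eigenvectors of $\tau_k$ with the eigenvalues as probabilities.

The average of $z$ over $v$ is one, so $z=1$ for each $v$. This means that $UV\psi_+=V\psi_-$, and therefore
\[
\dot z=i\bra{\psi_-}H\ket{\psi_-}-i\bra{\psi_+}H\ket{\psi_+}.
\]
Each $|\dot z|$ is at most $K$. Averaging over $v$ proves the claim.

Now let $\rho_t$ and $X_t$ be the states and observables of the run. Define
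\[
\zeta_t=i[X_t,\rho_t],\qquad B_t=X_tV-VX_{t-1}.
\]
Then $\|\zeta_t\|_1\le2$, and the numbers $\nu_t=\|B_t\sqrt{\rho_{t-1}}\|_2^2$ add up to at most one. In particular $\sum_t\sqrt{\nu_t}\le\sqrt n$. Substitute $X_tV=VX_{t-1}+B_t$ in the signal $s_t=2\,{\rm Re}\,\Tr\rho_{t-1}V^\dagger X_t\dot V$ and in $\zeta_t$. This gives
\begin{align}
|s_t-\Tr H\zeta_{t-1}|&\le2\|\dot V\|\sqrt{\nu_t},\label{eq:sH}\\
\|\zeta_t-\Lambda(\zeta_{t-1})\|_1&\le2\sqrt{\nu_t}.\label{eq:zeta}
\end{align}
Let $\epsilon_t=\|\zeta_t-\cP\zeta_t\|_1$. Iterating Eq.~\eqref{eq:zeta} gives
\[
\epsilon_t=O\Big(q^t+\sum_{u\le t}q^{t-u}\sqrt{\nu_u}\Big),
\]
and so $\sum_t\epsilon_t=O(\sqrt n)$.

Next we show that $\zeta_t$ is almost traceless on each block. Let $\Pi_k$ project on block $k$. Since $\Tr\Pi_k\sqrt{\rho_t}X_t\sqrt{\rho_t}$ is real,
\begin{align*}
|\Tr\Pi_k\zeta_t|&=2\,\big|{\rm Im}\,\Tr[\sqrt{\rho_t},\Pi_k]\,X_t\sqrt{\rho_t}\,\big|\\
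&\le2\,\|[\sqrt{\rho_t},\Pi_k]\|_2 .
\end{align*}
The state $\cP\rho_t$ commutes with $\Pi_k$ and is within $O(q^t)$ of $\rho_t$. The Powers-St{\o}rmer inequality $\|\sqrt\rho-\sqrt\sigma\|_2^2\le\|\rho-\sigma\|_1$~\cite{powers} then gives $|\Tr\Pi_k\zeta_t|=O(q^{t/2})$.

Finally write $\cP\zeta_t=0\oplus\bigoplus_kx_k\otimes\tau_k$. The $x_k$ are Hermitian, with $\sum_k\|x_k\|_1\le2$ and $|\Tr x_k|\le\epsilon_t+O(q^{t/2})$. Subtracting from $h_k$ the midpoint of its spectrum shows that
\[
|\Tr h_kx_k|\le\tfrac12K\|x_k\|_1+\|H\|\,|\Tr x_k| .
\]
Hence $|\Tr H\zeta_t|\le K+O(\epsilon_t+q^{t/2})$. Summing over $t$ and using Eq.~\eqref{eq:sH} proves Eq.~\eqref{eq:run}.

\end{document}
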